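\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SOL}{\mathsf{Sol}}
\newcommand{\Euc}{\mathsf{Euc}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kf}[2]{\langle #1,#2\rangle}

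\begin{document}

\title[Semisimple groups and closed geodesics]{Compact quotients of semisimple groups without closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a cocompact lattice in a quasi-split semisimple Lie group $G$ of dimension greater than three. We deform the Killing form into a left invariant metric for which $\Gamma\backslash G$ has neither closed nor weakly closed geodesics. For $G=\SL(2,\C)$ the metric can be taken complete and independent of $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Lyusternik and Fet, every compact Riemannian manifold carries a closed geodesic (see \cite{Kli}). When the metric is indefinite, a geodesic can close up in two ways. Suppose that a non-constant geodesic $\delta$ satisfies
\begin{equation}\label{closing}
\delta(T)=\delta(0)\quad\text{and}\quad \dot\delta(T)=\lambda\dot\delta(0)
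\end{equation}
for some $T>0$ and $\lambda\in\R$. Following \cite{ABZ}, we call $\delta$ \textbf{\textit{closed}} if $\lambda=1$ and \textbf{\textit{weakly closed}} otherwise. The second case occurs only for incomplete null geodesics.

Allout, Belkacem and Zeghib \cite{ABZ} found the first compact semi-Riemannian manifolds with no closed geodesic. Their Theorem 1.2 gives left invariant Lorentz metrics on $\SL(2,\R)$ and on $\SOL$ whose compact quotients all have this property, but contain infinitely many weakly closed geodesics. Their Theorem 1.1 excludes both kinds, in signature $(2,4)$, for a suitable lattice of the solvable group $\SOL\times\Euc$.

We show that $\SL(2,\R)$ belongs to a large family of semisimple examples, and that it is the only member of this family for which weakly closed geodesics cannot be removed as well. A real semisimple Lie group is \emph{quasi-split} if its Lie algebra $\g$ has a subalgebra whose complexification is a Borel subalgebra of $\g_\C$. This means that each simple ideal is split, or complex, or one of $\mathfrak{su}(n,n)$, $\mathfrak{su}(n,n+1)$, $\mathfrak{so}(n,n+2)$, $\mathfrak e_{6(2)}$.

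\begin{theorem}\label{main}
Let $G$ be a connected quasi-split semisimple Lie group with $\dim G>3$, and let $\Gamma\subset G$ be any cocompact lattice. Then there are left invariant metrics on $G$, arbitrarily close to the Killing form, for which $\Gamma\backslash G$ has neither closed nor weakly closed geodesics. If no simple factor of $G$ is locally isomorphic to $\SL(2,\R)$, these metrics can be chosen independently of $\Gamma$.
\end{theorem}

For $G=\SL(2,\R)\times\SL(2,\R)$ we get, up to sign, the signature of \cite[Theorem 1.1]{ABZ}, now for every cocompact lattice, reducible or not. The group $\SU(2,1)$ gives examples in signature $(4,4)$. The groups $\SL(n,\R)$, $n\geq3$, give examples whose fundamental groups have Kazhdan's property (T).

Most earlier results on closed geodesics of indefinite metrics are existence theorems in Lorentz signature. Tipler \cite{Tip} treated spacetimes with a covering that has a compact Cauchy surface, Galloway \cite{Gal} and Suhr \cite{Suh} treated surfaces, and Flores, Javaloyes and Piccione \cite{FJP} treated manifolds with a somewhere timelike Killing field. Recently Allout \cite{All} proved existence for closed locally symmetric Lorentz manifolds. In arbitrary signature, closed geodesics exist on compact homogeneous manifolds \cite[Theorem 1.3]{ABZ}. This applies to $\Gamma\backslash G$ with the Killing metric, and Theorem \ref{main} says that an arbitrarily small locally homogeneous deformation can destroy all of them.

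On the side of non-existence, Allout and Chaib \cite{AC} improved \cite[Theorem 1.1]{ABZ} by making the metric geodesically complete. They keep the group $\SOL\times\Euc$, and the lattice has to be irreducible. Our construction gives complete examples on a simple group, with no condition on the cocompact lattice.

\begin{theorem}\label{complete}
Let $G=\SL(2,\C)^k$ with $k\geq1$. There are geodesically complete left invariant metrics on $G$, arbitrarily close to the Killing form, for which no compact quotient $\Gamma\backslash G$ has a closed geodesic.
\end{theorem}

\begin{corollary}\label{hyperbolic}
For every closed orientable hyperbolic three-manifold $V$, the product $V\times\mathbb S^3$ carries a complete locally homogeneous metric of signature $(3,3)$ with no closed geodesic.
\end{corollary}

The only quasi-split algebra left out of Theorem \ref{main} is $\mathfrak{sl}(2,\R)$, and it has to be left out.

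\begin{proposition}\label{sharp}
Let $G$ be connected and locally isomorphic to $\SL(2,\R)$. For every left invariant metric on $G$ and every cocompact lattice $\Gamma$, the quotient $\Gamma\backslash G$ has a closed or a weakly closed geodesic.
\end{proposition}

Theorem \ref{main} also fails for groups with a compact factor (Remark \ref{limits}). We do not know whether it holds for all the remaining semisimple groups, for instance for $\SO(n,1)$ with $n\geq4$, or whether Theorem \ref{complete} extends to other groups. The metrics of both theorems have the signature of the Killing form, so they are not Lorentzian.

The idea of perturbing the Killing form by a nilpotent self-adjoint operator comes from the $\SL(2,\R)$ example of \cite{ABZ}. Irrationality of the holonomy, and a null direction turned by a rotation, are used on $\SOL\times\Euc$ in \cite{ABZ,AC}. What is new here is a perturbation, defined in any rank, for which all periodic solutions of the geodesic equation can be found (Proposition \ref{periodic}).

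\subsubsection*{Organization of the paper} In Section \ref{equation} we define the metrics and factor their geodesics. Section \ref{noclosed} contains the proof of Theorem \ref{main}. Completeness is treated in Section \ref{SL2C}, and Proposition \ref{sharp} in Section \ref{SL2R}.

\section{The geodesic equation near the Killing form}\label{equation}
Let $G$ be a connected semisimple Lie group, and let $\kf{\cdot}{\cdot}$ be the Killing form of its Lie algebra $\g$. A left invariant metric is given by $q(v,w)=\kf{Av}{w}$, where $A$ is a self-adjoint isomorphism of $\g$. To a curve $c$ in $G$ we attach its velocity $v=c^{-1}\dot c$ and its \emph{momentum} $x=Av$, both with values in $\g$. The curve is a geodesic exactly when the Euler--Arnold equation
\begin{equation}\label{euler}
\dot x=[x,v]
\end{equation}
holds (see \cite{Arn} and \cite[Section 3]{ABZ}).

\subsection{Quasi-split algebras} Assume that $\g$ is quasi-split. Let $\bb\subset\g$ be a subalgebra such that $\bb_\C$ is a Borel subalgebra, and let $\h$ be a Cartan subalgebra of $\bb$. Then $\h_\C$ is a Cartan subalgebra of $\g_\C$. By a root we mean a root of $(\g_\C,\h_\C)$, and the positive roots are those of $\bb_\C$.

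Let $Z\in\h_\C$ be the element on which all simple roots equal $1$. Complex conjugation preserves $\h_\C$ and $\bb_\C$. It therefore permutes the simple roots, and so $Z\in\h$. The eigenspaces of $\ad_Z$ form a grading
$$\g=\bigoplus_{j\in\mathbb Z}\g_j,\qquad \g_0=\h,\qquad \n:=\bigoplus_{j>0}\g_j,\qquad \bb=\h\oplus\n .$$
We write $x_j$ for the component of $x$ in $\g_j$. The spaces $\g_i$ and $\g_j$ are orthogonal unless $i+j=0$. Hence $\n^\perp=\bb$, and the Killing form is non-degenerate on $\h$.

The complexification of $\g_1$ is the sum of the simple root spaces. Choose $e\in\g_1$ with a non-zero component in each of them; this excludes only finitely many proper subspaces of $\g_1$. Since the simple roots span $\h_\C^*$, we have
\begin{equation}\label{regular}
[\xi,e]\neq0\quad\text{for all }\xi\in\h\setminus\{0\}.
\end{equation}

\subsection{The metrics} Fix $X\in\h$, and a basis $n_1,\dots,n_r$ of $\n$ with $n_i\in\g_{d_i}$, so that $d_i\geq1$. Define a self-adjoint operator $B$ on $\g$ by
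\begin{equation}\label{B}
Bx=\kf{e}{x}X+\kf{X}{x}e+\sum_{i=1}^r\kf{n_i}{x}n_i .
\end{equation}
It satisfies $B\g\subset\bb$, $B\bb\subset\n$ and $B\n=0$. Thus $B^3=0$, and we may endow $G$ with the left invariant metric
\begin{equation}\label{metric}
q(v,w)=\kf{(1+B)^{-1}v}{w}.
\end{equation}
Replacing $X$ by $\varepsilon X$ and $n_i$ by $\sqrt\varepsilon\,n_i$ replaces $B$ by $\varepsilon B$. As $\varepsilon\to0$ these metrics tend to the Killing form through non-degenerate forms, so they all have its signature.

For example, in $\mathfrak{sl}(n,\R)$ one can take $X$ diagonal, $e$ the full upper triangular nilpotent Jordan block, and
$$Bx=\varepsilon\bigl(\operatorname{tr}(ex)X+\operatorname{tr}(Xx)e+{}^t x_-\bigr),$$
where $x_-$ is the strictly lower triangular part of $x$.

For the metric (\ref{metric}) we have $v=x+Bx$, and (\ref{euler}) becomes
\begin{equation}\label{geo}
\dot x=[x,Bx].
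\end{equation}
By invariance of the Killing form, this says that for every fixed $y\in\g$,
\begin{equation}\label{coordinate}
\frac{d}{dt}\kf{y}{x}=\kf{[Bx,y]}{x}.
\end{equation}

\begin{lemma}\label{monotone}
The function
$$F(x)=\tfrac12\kf{Bx}{x}=\kf{X}{x}\kf{e}{x}+\tfrac12\sum_i\kf{n_i}{x}^2$$
is constant along every solution of \eqref{geo}, and
\begin{equation}\label{virial}
-\frac{d}{dt}\kf{Z}{x}=F(x)+\sum_i\bigl(d_i-\tfrac12\bigr)\kf{n_i}{x}^2 .
\end{equation}
\end{lemma}
\begin{proof}
The derivative of $F$ is $\kf{Bx}{[x,Bx]}=0$. By (\ref{coordinate}), the left side of (\ref{virial}) equals $\kf{[Z,Bx]}{x}$. It remains to substitute $[Z,Bx]=\kf{X}{x}e+\sum_i d_i\kf{n_i}{x}n_i$.
\end{proof}

Each geodesic is a one-parameter group multiplied by a curve in a solvable subgroup. This is an instance of the classical description of collective motion \cite{GS}.

\begin{lemma}\label{factor}
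Let $c$ be a geodesic with $c(0)=1$ and momentum $x$, and put $m=x(0)$. Define $b(t)\in G$ and $s(t)\in\R$ by
$$b^{-1}\dot b=Bx,\qquad b(0)=1,\qquad s(t)=\int_0^t\kf{e}{x(\tau)}\,d\tau .$$
Then
\begin{equation}\label{product}
x(t)=\Ad(b(t))^{-1}m\quad\text{and}\quad c(t)=\exp(tm)\,b(t).
\end{equation}
The eigenvalues of $\Ad(b(t))$ are $1$ and the numbers $\exp(s(t)\alpha(X))$, where $\alpha$ runs over the roots. Moreover $\Ad(b(t))$ preserves $\bb$, and its eigenvalues on $\g/\bb$ are those given by the negative roots.
\end{lemma}
\begin{proof}
Both $x$ and $\Ad(b)^{-1}m$ solve the linear equation $\dot y=[y,Bx(t)]$ with $y(0)=m$, so they coincide. The curve $\exp(tm)b(t)$ starts at $1$ and has velocity $\Ad(b)^{-1}m+Bx=x+Bx$. Hence it equals $c$.

Put $\g_{\geq j}=\bigoplus_{i\geq j}\g_i$. Since $Bx\in\kf{e}{x}X+\n$, the operator $\ad_{Bx}$ preserves each $\g_{\geq j}$ and induces $\kf{e}{x}\ad_X$ on $\g_{\geq j}/\g_{\geq j+1}\simeq\g_j$. Integrating, $\Ad(b(t))$ preserves each $\g_{\geq j}$ and induces $\exp(s(t)\ad_X)$ on this quotient. The remaining assertions follow.
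\end{proof}

\subsection{Compact quotients}\label{quotients} Let $\Gamma\subset G$ be a cocompact lattice. A geodesic of $\Gamma\backslash G$ has the form $\delta(t)=\Gamma g\,c(t)$, where $c$ is a geodesic of $G$ with $c(0)=1$. It is non-constant exactly when $m\neq0$. The left invariant vector fields trivialize the tangent bundle of $\Gamma\backslash G$, so (\ref{closing}) is equivalent to
\begin{equation}\label{closing2}
g\,c(T)\,g^{-1}\in\Gamma\quad\text{and}\quad x(T)=\lambda m .
\end{equation}

Here $\lambda>0$. Indeed, $\lambda\neq0$ because $\delta$ is non-constant. Suppose $\lambda<0$, and put $t_0=T/(\lambda-1)$. The geodesics $\delta(T+t)$ and $\delta(\lambda t)$ are defined on $[t_0,0]$ and have the same velocity at $0$, so they agree. Since $T+t_0=\lambda t_0$, differentiating at $t_0$ gives $\dot\delta(\lambda t_0)=\lambda\dot\delta(\lambda t_0)$, which is impossible.

We shall also need the following standard fact.

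\begin{lemma}\label{unipotent}
If $y\in\n$ and $\exp(y)$ is conjugate to an element of $\Gamma$, then $y=0$.
\end{lemma}
\begin{proof}
Write $G=\Gamma D$ with $D$ compact. Every conjugate of $\Gamma$ has the form $d^{-1}\Gamma d$ with $d\in D$. As $\Gamma$ is discrete, some neighbourhood of $1$ contains no non-trivial element of any of these conjugates. The elements $\exp(-tZ)\exp(y)\exp(tZ)$ tend to $1$ as $t\to+\infty$, so $\exp(y)=1$. Since $\ad_y$ is nilpotent, this forces $\ad_y=0$, that is, $y=0$.
\end{proof}

\section{No closed or weakly closed geodesics: proof of Theorem \ref{main}}\label{noclosed}
Let $\Lambda\subset\C$ be a countable set, and put
$$L=\{\xi\in\h \mid \exp(\alpha(\xi))\in\Lambda\ \text{for every root }\alpha\}.$$
This set is countable, because the roots span $\h_\C^*$. We impose three conditions on $X$:
\begin{itemize}
\item[(X1)] $\re\alpha(X)\neq0$ for every root $\alpha$;
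\item[(X2)] $\kf{X}{\xi}\neq0$ for every $\xi\in L\setminus\{0\}$;
\item[(X3)] $X\notin\R\xi$ for every $\xi\in L\setminus\{0\}$.
\end{itemize}
They are unchanged when $X$ is multiplied by $\varepsilon>0$.

\begin{lemma}\label{generic}
If $\dim\g>3$, then almost every $X\in\h$ satisfies \textup{(X1)}, \textup{(X2)} and \textup{(X3)}.
\end{lemma}
\begin{proof}
For each root $\alpha$, the number $\alpha(Z)$ is a non-zero integer, so $\re\alpha$ is a non-zero linear form on $\h$. The Killing form is non-degenerate on $\h$. Hence (X1) and (X2) exclude countably many hyperplanes. Condition (X3) excludes countably many lines, and $\dim\h\geq2$ since $\dim\g>3$.
\end{proof}

\subsection{Periodic solutions} By (\ref{virial}), the function $\kf{Z}{x}$ is monotone on the region $\{F\geq0\}$. The main point is that a periodic solution must lie in this region.

\begin{proposition}\label{periodic}
Assume \textup{(X1)}. Let $x:[0,T]\to\g$, with $T>0$, be a solution of \eqref{geo} such that $x(T)=x(0)=m$. Then $m\in\bb$ and $\kf{X}{m_0}=0$. The solution is constant, and the corresponding geodesic through $1$ is $c(t)=\exp(tm)$.
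\end{proposition}
\begin{proof}
We first show that $s(T)=0$. Suppose not. By (X1) and Lemma \ref{factor}, the operator $\Ad(b(T))$ has no eigenvalue $1$ on $\g/\bb$. By (\ref{product}) it fixes $m$, so $m\in\bb$. Then $x(t)=\Ad(b(t))^{-1}m$ lies in $\bb=\n^\perp$ for all $t$. Thus $\kf{e}{x}$ vanishes identically and $s(T)=0$, a contradiction.

The function $\kf{e}{x(t)}$ therefore has integral zero, and it vanishes at some time. At that time $F=\frac12\sum_i\kf{n_i}{x}^2\geq0$. Since $F$ is constant, $F\geq0$ on $[0,T]$. Now integrate (\ref{virial}) over $[0,T]$. The left side gives $0$, every term on the right is non-negative, and $d_i-\frac12>0$. Hence all the $\kf{n_i}{x}$ vanish identically, that is, $x(t)\in\bb$ for all $t$.

On $\bb$ we have $Bx=\kf{X}{x_0}e$. The components of (\ref{geo}) in degrees $0$ and $1$ are then
$$\dot x_0=0,\qquad \dot x_1=\kf{X}{x_0}\,[x_0,e].$$
So $x_0=m_0$, and $x_1$ moves with constant velocity $\kf{X}{m_0}[m_0,e]$. This velocity is zero because $x_1(T)=x_1(0)$. By (\ref{regular}) it follows that $\kf{X}{m_0}=0$. Consequently $Bx=0$ on $[0,T]$, and $v=x=m$.
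\end{proof}

\subsection{Closing up} We now compare the element $c(T)$ with the lattice.

\begin{proposition}\label{none}
Assume \textup{(X1)}, \textup{(X2)} and \textup{(X3)}. Let $\Gamma\subset G$ be a cocompact lattice such that $\Lambda$ contains the eigenvalues of $\Ad(\gamma)$ for all $\gamma\in\Gamma$. Then $(\Gamma\backslash G,q)$ has neither closed nor weakly closed geodesics.
\end{proposition}
\begin{proof}
Suppose that (\ref{closing2}) holds with $m\neq0$, $T>0$ and $\lambda>0$. Then the eigenvalues of $\Ad(c(T))$ belong to $\Lambda$. There are two cases.

$\bullet$ \textbf{Case $\lambda=1$}: by Proposition \ref{periodic}, $c(T)=\exp(Tm)$ with $m\in\bb$ and $\kf{X}{m_0}=0$. The operator $\ad_m$ preserves the spaces $\g_{\geq j}$ and induces $\ad_{m_0}$ on their successive quotients. So $\exp(T\alpha(m_0))$ is an eigenvalue of $\Ad(c(T))$ for every root $\alpha$, which means that $Tm_0\in L$. By (X2) we get $m_0=0$, that is, $m\in\n$. Lemma \ref{unipotent} then gives $m=0$, a contradiction.

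$\bullet$ \textbf{Case $\lambda\neq1$}: put $P=\Ad(b(T))$. By (\ref{product}) we have $P^{-1}m=\lambda m$, and hence
$$P^{-1}\,\ad_m\,P=\lambda\,\ad_m .$$
The spectrum of $\ad_m$ is thus invariant under multiplication by $\lambda$. As $\lambda>0$ and $\lambda\neq1$, the operator $\ad_m$ is nilpotent. The same relation shows that $P$ preserves the filtration of $\g$ by the kernels of the powers of $\ad_m$. The operator $\exp(T\ad_m)$ preserves this filtration too, and acts trivially on its successive quotients. Therefore
$$\Ad(c(T))=\exp(T\ad_m)\,P$$
has the same eigenvalues as $P$. By Lemma \ref{factor} we obtain $s(T)X\in L$, and (X3) forces $s(T)=0$. But then all eigenvalues of $P$ equal $1$, whereas $Pm=\lambda^{-1}m$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\Gamma$ is countable. Let $\Lambda$ be the set of all eigenvalues of the $\Ad(\gamma)$, $\gamma\in\Gamma$, and choose $X$ by Lemma \ref{generic}. Proposition \ref{none} applies to the metric defined by $\varepsilon B$ for every $\varepsilon>0$. This proves the first assertion.

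A quasi-split group has no compact factor. Suppose that $G$ has no factor locally isomorphic to $\SL(2,\R)$ either. For any cocompact lattice $\Gamma$, the group $\Ad(\Gamma)$ is a cocompact lattice in $\Ad(G)$ \cite[Chapter V]{Rag}. Weil's theorem \cite{Wei} states that a cocompact lattice in a connected semisimple group without compact or three-dimensional factors is locally rigid: every homomorphism close to the inclusion is conjugate to it.

It is a well known consequence that the eigenvalues of all the $\Ad(\gamma)$ are algebraic numbers (see \cite[Chapters VI and VII]{Rag}). Indeed, take a basis of $\g$ with rational structure constants. As $\Gamma$ is finitely generated, the homomorphisms from $\Ad(\Gamma)$ to $\mathrm{Aut}(\g)$ form a real algebraic set defined over $\Q$. Points with algebraic coordinates are dense in such a set, so one of them is conjugate to the inclusion. We may therefore take $\Lambda=\overline{\Q}$ for all lattices at once.
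\end{proof}

\begin{remark}
For $\g=\mathfrak{sl}(2,\R)$ we have $\dim\h=1$, and every $X\neq0$ satisfies (X1) and (X2) for all $\Lambda$. The case $\lambda=1$ above did not use (X3), so we recover the absence of closed geodesics in the $\SL(2,\R)$ part of \cite[Theorem 1.2]{ABZ}. The weakly closed geodesics found there reflect the failure of (X3).
\end{remark}

\begin{remark}\label{limits}
Suppose that $\g$ has a compact simple ideal, and let $q$ be any left invariant metric. Take an element of this ideal that generates a circle. Its adjoint orbit is compact, so $v\mapsto q(v,v)$ has a critical point $v$ on it. There $q([y,v],v)=0$ for all $y\in\g$, that is, $[Av,v]=0$. The circle $\exp(tv)$ is then a closed geodesic (compare \cite[Lemma 2.1]{ABZ}).

If $\g$ has no compact ideal but is not quasi-split, one can still write (\ref{B}) using a minimal parabolic subalgebra. But now $\g_0$ contains a copy of $\mathfrak{su}(2)$, and this copy meets $X^\perp$ non-trivially. So $\ker B$ contains the generator of a circle, and our construction does not apply.
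\end{remark}

\section{The $\SL(2,\C)$ case: proof of Theorem \ref{complete}}\label{SL2C}
Let $\g=\mathfrak{sl}(2,\C)^k$, viewed as a real Lie algebra. Its Killing form is $\kf{\cdot}{\cdot}=\re\kappa$, where $\kappa$ is twice the complex Killing form. In the $j$-th factor take a diagonal $Z_j$ and a non-zero upper triangular $e_j$ with $[Z_j,e_j]=e_j$. Then
$$\h=\bigoplus_j\C Z_j,\qquad \n=\bigoplus_j\C e_j,\qquad e=\sum_je_j,\qquad X=\sum_ja_jZ_j\quad(a_j\in\C).$$

\begin{proposition}\label{completeness}
Suppose that no $a_j$ is real and that the numbers $\re a_j$ are pairwise distinct. Then the metric \eqref{metric} is geodesically complete.
\end{proposition}
\begin{proof}
A curve in $\g$ is the velocity of a curve in $G$ defined on the same interval. So it suffices to show that each maximal solution $x:I\to\g$ of (\ref{geo}), with $0\in I$, is defined on $\R$.

Put $z_j=\kappa(e_j,x)$. Since $\n$ is abelian, $[Bx,e_j]=\kf{e}{x}a_je_j$. The invariance of $\kappa$ gives $\dot z_j=\kappa([Bx,e_j],x)=\dot s\,a_jz_j$, with $s$ as in Lemma \ref{factor}. Hence
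$$z_j(t)=z_j(0)\exp(a_js(t)),\qquad \dot s=\varphi(s),\qquad\text{where}\quad\varphi(s)=\re\sum_jz_j(0)\exp(a_js).$$

We claim that $s$ is bounded on $I$. This is clear if all the $z_j(0)$ vanish. Otherwise, among the indices with $z_j(0)\neq0$, let $l$ be the one for which $\re a_l$ is largest. As $s\to+\infty$,
$$\exp(-s\re a_l)\,\varphi(s)=\re\bigl(z_l(0)\exp(is\im a_l)\bigr)+o(1).$$
Since $\im a_l\neq0$, the function $\varphi$ changes sign infinitely often, so it has a positive zero. Using the smallest real part, we find a negative zero in the same way. The solution $s(t)$ starts at $0$ and cannot cross a zero of $\varphi$. This proves the claim.

The $z_j$ are therefore bounded on $I$, and so is $\kf{y}{x}$ for each $y\in\n$. By (\ref{coordinate}),
$$\frac{d}{dt}\kf{X}{x}=\kf{[e,X]}{x}\,\kf{X}{x}+\sum_i\kf{n_i}{x}\kf{[n_i,X]}{x}.$$
This is an affine equation for $\kf{X}{x}$ with bounded coefficients. So $\kf{X}{x}$, and with it $Bx$, is bounded on bounded subsets of $I$. By Gronwall's lemma applied to $\dot x=[x,Bx]$, the same holds for $x$. Thus $I=\R$.
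\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Take $\Lambda=\overline\Q$. Almost every $X$ satisfies (X1), (X2), (X3) and the hypotheses of Proposition \ref{completeness}, and then so does $\varepsilon X$ for every $\varepsilon>0$. The metrics defined by $\varepsilon B$ are complete. As in the proof of Theorem \ref{main}, none of their compact quotients has a closed geodesic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyperbolic}]
The oriented orthonormal frame bundle of $V$ is a compact quotient of $\SL(2,\C)$. It is diffeomorphic to $V\times\SO(3)$, since closed orientable three-manifolds are parallelizable. Lift a metric from Theorem \ref{complete} to the double cover $V\times\mathbb S^3$. A closed geodesic of the cover would project to a closed geodesic.
\end{proof}

\begin{remark}
For $k=1$ one can take $X=(1+i)Z_1$. Condition (X1) and the hypotheses of Proposition \ref{completeness} are clear. The roots take the values $\pm\ell,\pm\bar\ell$ on $\ell Z_1$. If (X2) or (X3) failed for $\Lambda=\overline\Q$, there would be a non-zero $\ell\in\R(1+i)$ with $\exp(\ell)$ and $\exp(\bar\ell)$ algebraic. Then $\ell/\bar\ell=i$. This contradicts the Gelfond--Schneider theorem, by which a quotient of two non-zero logarithms of algebraic numbers is rational or transcendental (see \cite[Chapter 2]{Bak}).
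\end{remark}

\section{The $\SL(2,\R)$ case: proof of Proposition \ref{sharp}}\label{SL2R}
Let $\g=\mathfrak{sl}(2,\R)$, let $q=\kf{A\,\cdot}{\cdot}$ be any left invariant metric, and put $C=A^{-1}$. Equation (\ref{euler}) reads $\dot x=[x,Cx]$.

The manifold $\Gamma\backslash G$ is a finite cover of $\Ad(\Gamma)\backslash\PSL(2,\R)$. In $\PSL(2,\R)$ elliptic one-parameter groups are circles, and every cocompact lattice contains a hyperbolic element. Hence, whenever $\kf{v}{v}\neq0$, the right action of $\exp(tv)$ on $\Gamma\backslash G$ has a periodic orbit. It is therefore enough to find such a $v$ for which $\exp(\R v)$ is the image of a geodesic.

$\bullet$ \textit{$C$ has an eigenvector $v$ with $\kf{v}{v}\neq0$}: then $x=Av$ is a constant solution, and $\exp(tv)$ is a geodesic. The quotient has a closed geodesic.

$\bullet$ \textit{All real eigenvectors of $C$ are isotropic}: there is at least one, say $Ce=\mu e$, since $\dim\g=3$. Complete it to a basis with
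$$[Z,e]=e,\qquad [Z,f]=-f,\qquad [e,f]=Z .$$
The only non-zero products are $\kf{e}{f}=\kf{Z}{Z}=2$. The plane $e^\perp=\R e\oplus\R Z$ is $C$-invariant. Its vectors outside $\R e$ are not isotropic, so none of them is an eigenvector. It follows that $CZ=\mu Z+\beta e$ with $\beta\neq0$, and self-adjointness gives $Cf=\mu f+\beta Z+\beta'e$ for some $\beta'$.

Conjugating by $\exp(\tau e)$ replaces $Z$ by $Z-\tau e$ and $f$ by $f+\tau Z-\frac{\tau^2}{2}e$. This leaves $\mu$ and $\beta$ unchanged and replaces $\beta'$ by $\beta'+2\tau\beta$. So we may assume $\beta'=0$. Put $v=Cf=\mu f+\beta Z$. Then $\kf{v}{v}=2\beta^2\neq0$ and $[f,Cf]=\beta f$. Thus $x(t)=f/(1-\beta t)$ is a solution on the interval $\{\beta t<1\}$, with geodesic
$$c(t)=\exp\bigl(-\beta^{-1}\log(1-\beta t)\,v\bigr).$$
It runs through the whole group $\exp(\R v)$. As in \cite[Section 4.1]{ABZ}, the quotient has a weakly closed geodesic. \qed

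\end{document}
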